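# Beyond the triggered crossing: out-of-time pileup as a source of light long-lived particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pileup (PU) collisions supply $B$ and $D$ hadrons that may decay to light long-lived particles (LLPs). Existing proposals to use them count only the bunch crossing that fired the trigger. The muon drift tubes of CMS and ATLAS, however, are read out in windows that hold the complete hit records of 32 and 20 consecutive crossings. We derive the exposure these windows provide for decays in the muon system. With the present window lengths, a stored HL-LHC event contains at least 25 (CMS) or 17 (ATLAS) times as many usable collisions as previously counted. Over 40% of all crossings reach the high level trigger, which corresponds to about $1.3\ \mathrm{ab}^{-1}$ per experiment instead of $73$–$97\ \mathrm{fb}^{-1}$. No additional trigger rate is needed. We also prove that no heavy-flavour tag confined to one crossing can retain as many $B$ hadrons. A variable window raises the coverage to 99%.

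---

A high-luminosity hadron collider produces many proton-proton collisions in each bunch crossing, and the crossings follow one another every 25 ns. A recorded event therefore contains two kinds of pileup (PU). In-time PU comes from the triggered crossing. Out-of-time (OOT) PU comes from its neighbours and appears in any detector with a long readout window. Both are normally removed in the analysis. Yet a light long-lived particle (LLP) from a heavy-hadron decay can be produced in any of these collisions, and it is often too soft to fire a trigger.

In-time PU has already been recognised as a resource. Nachman and Rubbo [1] showed that it forms an unbiased sample whose luminosity is the delivered luminosity times the fraction of crossings accepted. ATLAS has since used such a sample to measure the jet energy resolution [2]. Bhattacherjee *et al.* [3] brought the idea to light LLPs. They found that fractions $p_b\simeq0.9\%$ and $p_c\simeq10\%$ of collisions at 14 TeV contain a $b\bar b$ or $c\bar c$ pair. An event with mean PU $\mu$ then holds

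$$
n_{b/c}=2\mu\,p_{b/c}\tag{1}
$$

heavy hadrons, or 3.6 $B$ and 40 $D$ hadrons at $\mu=200$. They suggested searching all stored events for LLPs. Their muon-system projection still required 100 GeV of missing transverse momentum, and their best HL-LHC sensitivity came from new decay volumes in front of the Zero Degree Calorimeters (ZDCs).

Other approaches select the crossing of interest. CMS has searched for muon-system showers in its muon-tagged $B$-parking data [4]. Dedicated first-level (L1) triggers exist in ATLAS [5] and in the CMS endcaps [6], and one is being developed for the CMS barrel [7]. L1 scouting can sample crossings without a trigger selection, but keeps only trigger-level information [8].

In the CMS shower searches, OOT showers are rejected [9] or used to validate the background estimate [4]. Work on the ATLAS electronics notes that readout windows overlap at HL-LHC rates, and treats this as a bandwidth problem [10]. Can these windows supply signal instead?

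In this work we show that they increase the PU exposure by more than an order of magnitude. Related readout ideas are the extended tracker window of sPHENIX [11] and the trigger-less readout of CMS drift tubes [12]. To our knowledge, the exposure already contained in triggered LHC events has not been computed or proposed for LLP searches. Our results are analytic, with derivations in the appendices. They concern exposures and signal yields, and we have performed no simulation.

A drift-tube system delivers all hits within a window of length $\tau$ for each accepted event. Suppose the hits from one crossing arrive within a time $D$. The window then holds the complete records of at least

$$
W=\left\lfloor\frac{\tau-D}{25\ \mathrm{ns}}\right\rfloor\tag{2}
$$

consecutive bunch slots, including the triggered one. The CMS barrel has $\tau=1250$ ns and drift times up to about 400 ns [13]. ATLAS has $\tau\simeq1300$ ns and drift times up to 750 ns [10]. We add 50 ns for flight and propagation times, so $D=450$ and 800 ns. This gives $W=32$ for CMS and $W=20$ for ATLAS. The HL-LHC electronics will select the window off the detector (see, e.g., Ref. [14]), and we take the present lengths as benchmarks.

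We model the beam as trains of $T\ge W$ colliding bunches, with an independent Poisson number of collisions of mean $\mu$ in each crossing. The trigger decides on each crossing from the collisions in that crossing, and accepts it with probability $a=R/f$. Here $R$ is the trigger rate and $f$ is the rate of colliding crossings. The trigger menu is otherwise arbitrary.

Let $t$ be the probability that a crossing containing an LLP decay is itself accepted. Let $F$ be the probability that its complete drift-tube record appears in *some* accepted event. With $q=1-a$, we show in Appendix A that

$$
F\ \ge\ 1-(1-t)\,\frac{Q}{q},\qquad
Q=\frac1T\left[\sum_{n=1}^{W-1}q^n+(T-W+1)\,q^W\right].\tag{3}
$$

This holds for any position of the triggered crossing within the window. It allows for gaps between trains and counts overlapping windows only once.

If the signal has no influence on the trigger, then $t=a$ and $F\ge C\equiv1-Q$. We call $C$ the coverage. The number of distinct heavy hadrons per accepted event becomes

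$$
n_{b/c}\ \ge\ 2\mu\,p_{b/c}\,G,\qquad
G\equiv\frac Ca\ \ge\ \left[W-\frac{W(W-1)}{2T}\right]\left[1-\frac{a(W-1)}2\right].\tag{4}
$$

The luminosity formula of Ref. [1] and Eq. (1) are the case $W=1$.

Table I gives the HL-LHC values. A stored CMS event contains the drift-tube records of at least **90 $B$ hadrons and 1000 $D$ hadrons** on average, compared with 3.6 and 40 in Eq. (1). At the input of the high level trigger (HLT), the coverage exceeds **44% in CMS and 42% in ATLAS**. It is this large because the mean time between L1 accepts is comparable to the window length.

**Table I.** Effective luminosities in $\mathrm{fb}^{-1}$ for $3\ \mathrm{ab}^{-1}$ delivered, with $f=30.9$ MHz, $T=72$ and $\mu=200$. The rates are from Refs. [1, 10]. The in-time column uses the method of Ref. [1] with these inputs. That paper takes $f=40$ MHz and so quotes smaller values. The ideal-tag column is the bound of Eq. (5) for inclusive $B$ hadrons.

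| Sample | $R$ | In-time PU | Ideal in-time $B$ tag | This work | Gain $G$ |
|---|---|---|---|---|---|
| CMS, stored | 7.5 kHz | 0.73 | $\le3.5$ | $\ge18$ | $\ge25$ |
| ATLAS, stored | 10 kHz | 0.97 | $\le4.6$ | $\ge16$ | $\ge17$ |
| CMS, HLT input | 750 kHz | 73 | $\le230$ | $\ge1320$ | $\ge18$ |
| ATLAS, HLT input | 1 MHz | 97 | $\le300$ | $\ge1270$ | $\ge13$ |

The windows also improve on any dedicated trigger that is not fully efficient. At the L1 rates of Table I, $Q/q<0.6$. By Eq. (3), they therefore deliver to the HLT more than 40% of the decays that the L1 trigger misses. A CMS barrel trigger with $t=0.5$, for example, gives $F\ge0.71$.

One might hope to obtain a similar gain from a better $B$-parking trigger. We call a trigger *LLP-blind* if replacing the ordinary decay of a $B$ hadron by its decay to an LLP does not raise the accept probability. This class includes single-muon and multi-muon tags on the other hadrons, and even a trigger that knows the true number of $B$ hadrons. In Appendix B we prove that every such trigger obeys

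$$
t\ \le\ \min_{k\ge0}\ \frac{k\,a+\langle(N-k)_+\rangle}{\lambda},\qquad N\sim\mathrm{Poisson}(\lambda),\tag{5}
$$

where $x_+=\max(x,0)$. With one pair per heavy-flavour collision, as in Eq. (1), $\lambda=\mu p_b=1.8$ and the bound is attained by counting pairs.

Even a perfect tag that takes the entire bandwidth thus gains at most a factor of 4.8 in stored data and 3.1 at L1. The windows exceed this ceiling by a factor of at least 3.7 in every row of Table I, with the trigger menu unchanged. They also leave little room for further improvement. No LLP-blind trigger *combined* with the CMS window can gain more than 51 in stored data, so our gain of 25 is within a factor of 2.1 of the optimum.

These ceilings refer to inclusive $B$ hadrons. For a rare subset, such as those at high transverse momentum, $\lambda$ is smaller and a tag can gain more. Equation (3) then shows how the two gains combine. A muon from the partner hadron is available in only about a fifth of cases [15], which is below the coverage at the HLT input.

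We now compare with the forward detectors of Ref. [3]. We use its benchmark $B\to K\phi$, with a scalar $\phi$, and its definition of efficiency: the LLP must decay in a given volume with energy above a threshold. We write the yield as $\mathcal L\,\mathrm{Br}(B\to K\phi)\,\sigma_{\rm eff}$, where $\mathcal L$ is the delivered luminosity.

Take $m_\phi=4$ GeV and $c\tau=1$ m, where Ref. [3] finds its largest FASER efficiency. Appendix C bounds the CMS barrel yield from below, using measured $B^+$ cross sections [16]. It bounds the yield of the larger ZDC design from above, with both arms included. Under the assumptions on the spectra stated there,

$$
\sigma_{\rm eff}^{\rm barrel}\ \ge\ 189\ \mathrm{nb}\times C\ \ge\ 83\ \mathrm{nb},
\qquad
\sigma_{\rm eff}^{\rm ZDC}\ \le\ 35\ \mathrm{nb}.\tag{6}
$$

At this benchmark the existing barrel chambers deliver at least 2.3 times as many decays to the HLT as the proposed ZDC volumes would contain.

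For the FCC-hh, Ref. [3] finds an efficiency of 2.1% in the forward muon spectrometer at the same point, and at most 0.84% in the dedicated FOREHUNT-C detector. The main detector would therefore have the larger yield there for any readout with coverage above 40%.

These results suggest three strategies:

– *Reprocess the stored raw data.* For trains of 48 bunches, as used in 2018, Eq. (4) with $W=32$ gives $G\ge21$. The $B$-parking sample has of order $10^{10}$ events with $\mu\ge24$ [3]. Its windows thus contain of order $10^{11}$ $B$ hadrons, although these are softer than the tagged ones. CMS had no L1 shower trigger in the barrel through Run 3 [6].

– *Search the whole window of every L1 accept at the HLT.* Compact records of hit clusters could be written to a scouting stream, with duplicates removed by their time stamps. Such a stream is needed to use the last two rows of Table I.

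– *Start each window at the previous accept.* Let an event carry the records of all colliding crossings since the previous accept, up to a maximum of $M$. The coverage is then $1-q^M$, which exceeds 99% for $M=200$ in both experiments. At a constant hit rate, the drift-tube data volume grows by at most 43% (Appendix A). This option needs new firmware and deeper buffers. It gives CMS 40 times the in-time exposure and raises the ratio in Eq. (6) above 5.

The effect on a limit depends on the background. For a selection based on drift-tube hits alone, signal and background both scale with $G$, once activity from the triggering collision is removed. A branching-ratio limit then improves by $G$ if the background is negligible. It improves by $\sqrt G\ge3.6$ if background statistics dominate, and not at all if systematic uncertainties dominate.

Most OOT crossings will lack tracker, calorimeter and fast-chamber information. Suppose these detectors raise $S^2/B$ per crossing by a factor $\rho$ for the in-time crossing. Adding the two significances in quadrature, the improvement is then $\sqrt{1+(G-1)/\rho}$.

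We have not determined $\rho$ or the reconstruction efficiency, and we do not expect the search to be free of background. The OOT validation region of Ref. [4], in the endcaps, already contains 95 events. Equation (6) therefore compares yields only, and we claim no exclusion reach beyond the ZDC or dedicated proposals such as FACET [17]. The stored data would allow the background to be measured directly.

In summary, a search for decays in the muon drift tubes can use every crossing in the readout window. This multiplies the PU exposure of Refs. [1, 3] by at least 13 to 25, depending on the sample, at an unchanged trigger rate and data volume. The resulting inclusive $B$ sample is larger than any in-time heavy-flavour tag could provide. A variable window would bring nearly the full HL-LHC luminosity to the software trigger.

## Supplementary Material

### Appendix A

We derive Eqs. (3) and (4). Crossing $i$ is covered if there is an accept in one of the slots $i-u,\dots,i+v$. The integers $u,v\ge0$ are fixed by the position of the window, and $u+v+1=W$. Let $n_i$ be the number of colliding slots in this range, including $i$.

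Suppose the LLP is produced in crossing $i$. That crossing is rejected with probability $1-t$. The other $n_i-1$ decisions are independent of it and of each other. All colliding crossings are equally likely to produce the LLP, so

$$
F=1-(1-t)\,\big\langle q^{\,n_i-1}\big\rangle_i .\tag{A1}
$$

Ignoring accepts in neighbouring trains can only lower $n_i$, so consider an isolated train. Its first $u$ slots have deficits $W-n_i=u,\dots,1$, and its last $v$ slots have deficits $1,\dots,v$. These two groups are disjoint because $T\ge W$. All other slots have $n_i=W$.

Replacing the deficits $1,\dots,v$ by $u+1,\dots,u+v$ cannot decrease the average of $q^{n_i}$. After this replacement, each value $n=1,\dots,W-1$ occurs once, and $n=W$ occurs $T-W+1$ times. Hence $\langle q^{n_i}\rangle\le Q$, and Eq. (3) follows from Eq. (A1).

The mean of this list of values is $W-W(W-1)/(2T)$. For $n\le W$,

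$$
1-q^n\ \ge\ na-\binom n2a^2\ \ge\ na\left[1-\frac{a(W-1)}2\right].
$$

Averaging over the list gives the bound on $G$ in Eq. (4). Heavy hadrons are produced at the rate $2\mu p_{b/c}f$, and a fraction of at least $C$ is covered. Dividing by the event rate $af$ gives the bound on $n_{b/c}$.

For stored events, $a=2.427\times10^{-4}$ in CMS and $3.236\times10^{-4}$ in ATLAS. Equation (4) gives $G\ge25.0$ and $G\ge17.3$. At the HLT input we evaluate $Q$ directly:

| | $a$ | $q^W$ | $\sum_{n=1}^{W-1}q^n$ | $Q$ | $C$ |
|---|---|---|---|---|---|
| CMS | 0.02427 | 0.4555 | 21.43 | 0.557 | 0.443 |
| ATLAS | 0.03236 | 0.5179 | 13.90 | 0.574 | 0.426 |

Dead time correlates the accepts but has a bounded effect. Regard the independent decisions above as requests. Suppose that, given the signal, each request is vetoed with probability at most $\delta$, with arbitrary correlations. A covered crossing can be lost only if a request in its range is vetoed. By the union bound, $F$ falls by at most $\delta\,[t+a(W-1)]$. For $t=a$ and $\delta=5\%$, the CMS coverage stays above 0.40.

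With the variable window, a crossing is covered exactly when it or one of the next $M-1$ colliding crossings is accepted. The coverage is therefore $1-q^M$. For $M=200$, which spans $6.5\ \mu$s on average, this is 0.993 in CMS and 0.999 in ATLAS.

Each event then transmits an interval no longer than $D$ plus the time since the previous accept. The transmitted duration per unit time is at most $1+RD$, compared with $R\tau$ for the fixed window. The ratio is $1.34/0.94\simeq1.43$ for CMS and $1.8/1.3\simeq1.38$ for ATLAS.

### Appendix B

We prove Eq. (5) by combining the Neyman–Pearson threshold argument [18] with Jensen's inequality.

Give each collision a weight $w\in[0,1]$ proportional to the number of $B$ hadrons of interest in it. Let $S$ be the total weight of a crossing, and set $\lambda=\langle S\rangle=\mu\langle w\rangle$. Let $A\in[0,1]$ be the accept probability of the crossing when all hadrons decay normally, so that $\langle A\rangle=a$.

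To first order in the small LLP branching ratio, a crossing produces an LLP with probability proportional to $S$. An LLP-blind trigger therefore has $t\le\langle SA\rangle/\lambda$. For every $k\ge0$,

$$
SA=kA+(S-k)A\ \le\ kA+(S-k)_+ .\tag{B1}
$$

Now mark each collision independently with probability $w$, and let $N$ count the marks. By Poisson thinning, $N$ is Poisson with mean $\lambda$. Its conditional mean, given the collisions, is $S$. Since $(x-k)_+$ is convex, Jensen's inequality gives

$$
\langle(S-k)_+\rangle\le\langle(N-k)_+\rangle .
$$

Averaging Eq. (B1) proves Eq. (5).

If $w$ takes only the values 0 and 1, then $S=N$. Choose the integer $k$ with $P(N>k)\le a\le P(N\ge k)$. Accept all crossings with $N>k$, and fill the remaining bandwidth with those having $N=k$. Equation (B1) is then an equality, so the bound is attained.

For $\lambda=1.8$, the Poisson sums are $\langle(N-8)_+\rangle=1.33\times10^{-4}$ and $\langle(N-5)_+\rangle=0.01364$. Taking $k=8$ for stored events gives $t/a\le4.75$ in CMS and $4.68$ in ATLAS. Taking $k=5$ at L1 gives $t/a\le3.10$ and $3.02$.

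The one-pair approximation is not essential. Allowing up to two pairs per collision at the same mean corresponds to $\lambda=0.9$. The CMS bounds then become 6.9 (with $k=6$) and 4.1 (with $k=3$), still well below $G$.

Finally, allow the trigger to use the readout window as well, and to base its decision on any crossings. The covered weight is at most the sum of the weights in the accepted windows. Each window has at most $W$ colliding crossings, so the same argument gives

$$
F\le\frac{ka+\langle(N'-k)_+\rangle}{\lambda},\qquad N'\sim\mathrm{Poisson}(W\lambda).
$$

For $s>0$ we have $x_+\le e^{sx-1}/s$. Hence

$$
\langle(N'-k)_+\rangle\le\frac1s\exp\!\left[W\lambda(e^s-1)-sk-1\right].
$$

Choosing $k$ so that the exponential equals $a$ yields

$$
\frac Fa\ \le\ \frac{W\lambda(e^s-1)+\ln(1/a)}{s\lambda}.\tag{B2}
$$

For stored CMS events, $W\lambda=57.6$ and $\ln(1/a)=8.324$. The choice $s=0.46$ gives $F/a<51$.

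### Appendix C

We derive the two bounds in Eq. (6), neglecting the millimetre-scale flight of the $B$ meson. The energy thresholds are those of Ref. [3]: 20 GeV for the muon system, and 500 GeV for the ZDC and FASER.

*Lower bound for the barrel.* We take the decay volume $4<r<7$ m, $|z|<6.5$ m. Reference [16] measures $B^+$ production at 13 TeV for rapidity $|y|<2.1$. We assume that:

- $B^+$, $B^-$, $B^0$ and $\bar B^0$ are produced equally;
- the cross sections do not decrease from 13 to 14 TeV;
- $d\sigma/dy$ does not increase with $|y|$ in any transverse momentum bin.

At least a fraction $0.75/2.1$ of each bin then has $|y|<0.75$, and we keep only these mesons.

For $m_\phi=4$ GeV, the scalar is emitted isotropically in the $B$ rest frame with $E^*=4.132$ GeV and $p^*=1.035$ GeV. Boost along the beam to the frame where the $B$ has zero rapidity. The momentum of $\phi$ along the $B$ direction is

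$$
p_\parallel=\frac{E^*p_T+p^*m_T\cos\theta^*}{m_B}=0.7827\,p_T+0.1961\,m_T\cos\theta^*,\tag{C1}
$$

where $p_T$ and $m_T=(p_T^2+m_B^2)^{1/2}$ refer to the $B$, and $\cos\theta^*$ is uniform on $[-1,1]$. The momentum perpendicular to this direction is at most $p^*$.

We require $p_\parallel>19.6$ GeV. The transverse mass of $\phi$, and hence its laboratory energy, then exceeds 20 GeV. Its rapidity differs from that of the $B$ by less than $p^*/(20\ \mathrm{GeV})<0.052$. It follows that

$$
\frac{|p_z^\phi|}{p_T^\phi}\le1.021\,\sinh0.802<0.91<\frac{6.5}{7},
$$

so its line of flight crosses the full radial extent of the volume.

The decay probability is $P(d)=e^{-4\,\mathrm m/d}-e^{-7\,\mathrm m/d}$, where $d=c\tau\,p_T^\phi/m_\phi\ge4.9$ m for $c\tau=1$ m. This function has a single maximum, so its minimum on an interval lies at an endpoint. At the lower endpoint, $P(4.9\ \mathrm m)=0.20$.

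By Eq. (C1), the fraction of decays passing the cut on $p_\parallel$ does not decrease with $p_T$. We therefore evaluate this fraction at the lower edge of each bin, and the largest $d$ at the upper edge:

| $p_T$ [GeV] | $\sigma(B^+)$ [$\mu$b] | Fraction passing | $d$ [m] | $P$ | Product [nb] |
|---|---|---|---|---|---|
| 24–30 | 0.72 | $\ge0.41$ | $\le7.4$ | $\ge0.19$ | $\ge56.0$ |
| 30–40 | 0.41 | $\ge0.82$ | $\le9.9$ | $\ge0.17$ | $\ge57.1$ |
| 40–50 | 0.13 | 1 | $\le12.3$ | $\ge0.15$ | $\ge19.5$ |

Multiplying the sum by $4\times0.75/2.1$ gives at least 189 nb. The measured inputs have uncertainties of 11–17%. We have discarded all other momenta and rapidities, as well as the endcaps.

*Upper bound for the ZDC.* Both the ZDC volumes and FASER have length $\ell=1.5$ m. We place their front faces at $z_Z=138.5$ m and $z_F=480$ m. The face of each "ZDC A" volume of Ref. [3] subtends

$$
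\Omega_Z=\frac{0.096\times0.607}{138.5^2}=3.04\times10^{-6}.
$$

The rays that cross the full length of FASER form a cone around the beam axis with

$$
\Omega_F=\frac{\pi\,(0.1)^2}{481.5^2}=1.355\times10^{-7}.
$$

The ZDC face, centred on the axis, contains this cone.

We assume that, at each energy, the LLP flux per solid angle does not increase away from the beam axis. Its average over the ZDC face is then at most its average $\Phi(E)$ over the cone. Define $g(z,d)=e^{-z/d}(1-e^{-\ell/d})$, where now $d=c\tau\,p/m_\phi$. For these sub-degree angles, the efficiencies satisfy

$$
\epsilon_Z\le2\Omega_Z\!\int\! dE\,\Phi(E)\,g(z_Z,d),\qquad
\epsilon_F\ge\Omega_F\!\int\! dE\,\Phi(E)\,g(z_F,d),
$$

with both integrals taken over $E>500$ GeV.

Set $\kappa=z_F/z_Z=3.466$. Concavity gives $1-e^{-x}\le\kappa(1-e^{-x/\kappa})$, and therefore $g(z_Z,d)\le\kappa\,g(z_F,\kappa d)$. For every mass, lifetime and energy spectrum,

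$$
\epsilon_Z(c\tau)\ \le\ 2\kappa\,\frac{\Omega_Z}{\Omega_F}\,\epsilon_F(\kappa c\tau)\ \le\ 156\,\epsilon_F(\kappa c\tau).\tag{C2}
$$

The largest FASER efficiency for $\phi$ reported in Ref. [3] is $1.2\times10^{-7}$. Taking this as the maximum over lifetimes gives $\epsilon_Z<1.9\times10^{-5}$. The $B$-hadron cross section of that paper, summed over all species, is $2\times0.009\times101\ \mathrm{mb}=1.82$ mb. Crediting the ZDC with every crossing, we obtain $\sigma_{\rm eff}^{\rm ZDC}\le35$ nb.
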